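\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{classical}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\PTM}{\mathbb PT\mathbf M}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A compactness proof of entropic continuity]{A compactness proof of the entropic continuity of Lyapunov exponents for $\mathcal C^r$ surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burguet's theorem on limits of ergodic measures of $\mathcal C^r$ surface diffeomorphisms, $r>1$. This theorem yields a measure of maximal entropy and the entropic continuity of Lyapunov exponents when $h_{top}(f)>\lambda^+(f)/r$. We cut the iterates of an unstable curve into equal pieces and pass to a stationary limit in a compact space of curves. Rolle's theorem and Poincar\'e recurrence then replace the semi-algebraic reparametrizations, hyperbolic times and neutral blocks of the earlier proofs.
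\end{abstract}

\maketitle

\section*{Introduction}

The natural way to find a measure of maximal entropy is to take invariant measures whose entropies approach the topological entropy, and to show that no entropy is lost in the limit. Newhouse \cite{New} did this for $\mathcal C^\infty$ maps by means of Yomdin's theory \cite{Yom}. In finite smoothness entropy can be lost, and Buzzi \cite{Buz14} constructed $\mathcal C^r$ surface diffeomorphisms with no measure of maximal entropy.

One may also ask whether the Lyapunov exponents converge along such a sequence of ergodic measures. Buzzi, Crovisier and Sarig \cite{BCS} proved that they do for $\mathcal C^\infty$ surface diffeomorphisms of positive entropy. Burguet \cite{Bur} extended both results to $\mathcal C^r$ surface diffeomorphisms whose entropy exceeds $1/r$ times the growth rate of the derivative. Since then, Buzzi \cite{Buz26} has given a simplified account of a weaker form of the $\mathcal C^\infty$ estimate of \cite{BCS}, and Burguet, Liao and Tong \cite{BLT} have treated $\mathcal C^\infty$ diffeomorphisms in any dimension under an entropy gap condition. These four works all split orbits into hyperbolic and neutral parts and rely on reparametrizations of Yomdin type. The converse implication, from convergence of exponents to upper semi-continuity of entropy, is studied in \cite{LuoYang, LTTY}.

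In this paper we prove the main theorem of \cite{Bur}, in full, without either tool. Besides basic ergodic theory, we use the theorems of Oseledets and Ruelle, and the results of Pesin and of Ledrappier and Young on the unstable manifolds of a single ergodic measure. These classical results are also used in \cite{Bur}.

\section{Statements}

Let $\M$ be a compact Riemannian surface without boundary and let $1<r<+\infty$ be a real number. A $\mathcal C^1$ diffeomorphism $f$ of $\M$ induces a homeomorphism $F$ of the projective tangent bundle $\pi:\PTM\to\M$. Points of $\PTM$ are written $\hat x=(x,v)$, where $v$ is a line in $T_x\M$. Invariant measures are probability measures. The projection to $\M$ of a measure $\hat\mu$ on $\PTM$ is denoted by $\mu$, and $h(\mu)$ is its entropy. We put
$$\lambda^+(f)=\lim_n\frac1n\log^+\|df^n\|_\infty,\qquad \chi(x,v)=\limsup_{n\to+\infty}\frac1n\log\|d_xf^n|_v\|.$$
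We call an $F$-invariant measure \emph{expanding} if $\chi>0$ almost everywhere.

Let $\lambda^+(x)\geq\lambda^-(x)$ be the Lyapunov exponents, and let $\lambda^\pm(\mu)$ be their integrals. If $\lambda^+(x)>0\geq\lambda^-(x)$ for $\mu$-a.e.\ $x$, then $\hat\mu^+$ denotes the lift of $\mu$ to the unstable Oseledets bundle $\mathcal E_+$. Using this notation implies that $\mu$ satisfies the condition. By Ruelle's inequality \cite{Ru78} for $f$ and $f^{-1}$, an ergodic measure $m$ with $h(m)>0$ satisfies $\lambda^+(m)>0>\lambda^-(m)$.

As in \cite{Bur}, we say that $\mathcal C^r$ diffeomorphisms $f_k$ converge \emph{$\mathcal C^r$ weakly} to a diffeomorphism $f$ if they are bounded in $\mathcal C^r$ and converge to $f$ in $\mathcal C^1$. Their lifts $F_k$ then converge uniformly to $F$. In a convex combination, terms with zero weight are to be omitted.

\begin{maintheorem}[Burguet \cite{Bur}]
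Suppose that $(f_k)_k$ converges $\mathcal C^r$ weakly to $f$, and that ergodic $F_k$-invariant measures $\hat\nu_k^+$ converge to $\hat\mu$. Let $\alpha\geq\frac{\lambda^+(f)}{r}$.

Then $\hat\mu=(1-\beta)\hat\mu_0+\beta\hat\mu_1^+$ for some $\beta\in[0,1]$ and some $F$-invariant measures $\hat\mu_0$, $\hat\mu_1^+$ such that
\begin{equation}\label{main}
\limsup_{k\to+\infty}h(\nu_k)\leq\beta h(\mu_1)+(1-\beta)\alpha.
\end{equation}
One may take for $\beta\hat\mu_1^+$ the part of $\hat\mu$ formed by its expanding ergodic components $\hat m$ with $h(m)>\alpha$.
\end{maintheorem}

The theorem is stated in \cite{Bur} for $\alpha>\lambda^+(f)/r$ and without the last sentence. The two forms are equivalent, by the last step of Subsection \ref{final}, so what is new here is the proof. We recall the principal application.

\begin{coro}[Maximal measures and entropic continuity \cite{Bur}]
Let $f$ be a $\mathcal C^r$ surface diffeomorphism with $h_{top}(f)>\lambda^+(f)/r$. If ergodic measures $\nu_k$ converge to $\mu$ and $h(\nu_k)\to h_{top}(f)$, then $h(\mu)=h_{top}(f)$ and $\lambda^+(\nu_k)\to\lambda^+(\mu)$. In particular $f$ has a measure of maximal entropy.
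\end{coro}

\begin{proof}
The lift $\hat\nu_k^+$ is defined for large $k$. Let $\hat\mu$ be a limit point of these lifts and take $\alpha=\lambda^+(f)/r$. As $h(\mu_1)\leq h_{top}(f)$ and $\alpha<h_{top}(f)$, inequality (\ref{main}) forces $\beta=1$ and $h(\mu)=h_{top}(f)$. Thus $\hat\nu_k^+\to\hat\mu^+$. Integrating the continuous function $(x,v)\mapsto\log\|d_xf|_v\|$ gives the convergence of the exponents. The last assertion follows from the variational principle.
\end{proof}

\section{Main steps of the proof}

Like \cite{BCS, Bur}, we lift the measures to $\PTM$ and read their entropy on an unstable curve. From there the argument differs in three ways.
\begin{itemize}
\item \textit{Equal subdivisions.} The proof in \cite{Bur} keeps the distortion of the curves bounded, using Taylor approximation, B\'ezout's theorem and the Landau--Kolmogorov inequality. We do not control distortion. The image of a small curve is cut into $q\approx\|df\|_\infty^{1/r}$ equal pieces, and the image of any other curve into a large fixed number $Q$ of equal pieces.
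\item \textit{The limit is taken first.} We neither classify the times along an orbit nor count itineraries. We let $k$ go to infinity at once, keeping the curves as part of the state, and obtain a stationary sequence of curves for $f$.
\item \textit{The decomposition is read on the limit.} Almost every limit curve is an embedding, has a single critical point, or is constant. Up to a universal constant, the entropy of the subdivision is at most that of $f$ in the first case, zero in the second, and at most $\log q$ in the third. The number $Q$ does not appear in the result.
\end{itemize}

Several ideas are borrowed. The gain of a factor $q^{-r}$ on the $r$-th derivative under subdivision is the starting point of Yomdin \cite{Yom}. Building a stationary process by zooming in at a random point is Furstenberg's method of CP-chains \cite{Fur}, and the averaging of entropies goes back to Misiurewicz \cite{Mis}. The smallness of the derivative near many critical points is familiar from the entropy theory of interval maps, see \cite{DM}.

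The following estimate is the core of the paper. Its error term $\log4$ will be removed in Subsection \ref{final} by passing to iterates.

\begin{prop}\label{core}
In the setting of the Main Theorem, let $q\geq2$ be an integer with $q^r>\|df\|_\infty$. Then there are $b\in[0,1]$ and an expanding $F$-invariant measure $\hat\xi$ such that $b\hat\xi\leq\hat\mu$ and
$$\limsup_k h(\nu_k)\leq b\,h(\xi)+(1-b)\log q+\log4.$$
\end{prop}

The Main Theorem does not depend on the Riemannian metric. We therefore embed $\M$ smoothly in some $\mathbb R^D$ and use the induced metric from now on, including in Proposition \ref{core}. The proposition is trivial, with $b=0$, if $h(\nu_k)\to0$. So, after extracting a subsequence, we assume until the end of Subsection \ref{upper} that the entropies $h(\nu_k)$ are positive and converge to their upper limit $h_*$. The integer $q$ is fixed.

\subsection{Subdividing curves}
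Write $r=s+a$ with $s\in\mathbb N^*$ and $0<a\leq1$. For a $\mathcal C^s$ curve $\gamma:[0,1]\to\M\subset\mathbb R^D$ let
$$|\gamma|=\max_{1\leq i\leq s}\|\gamma^{(i)}\|_\infty,\qquad [\gamma]=\sup_{t\neq u}\frac{\|\gamma^{(s)}(t)-\gamma^{(s)}(u)\|}{|t-u|^a}.$$
Let $\K$ be the set of curves with $|\gamma|\leq1$ and $[\gamma]\leq1$. It is compact in the $\mathcal C^s$ topology by the Arzel\`a--Ascoli theorem. Its elements need not be injective or immersed, and it contains the constant curves. By an \emph{embedding} we mean an injective curve whose derivative does not vanish.

For $L\in\mathbb N^*$ let $\A_L$ be the set of the $L$ affine maps $t\mapsto(j+t)/L$, $0\leq j<L$, from $[0,1]$ into itself.

\begin{lem}[Subdivision Lemma]\label{cut}
There are $\eta>0$ and an integer $Q>q$ such that, for all large $k$ and all $\gamma\in\K$:
\begin{itemize}
\item $f_k\circ\gamma\circ\theta\in\K$ for every $\theta\in\A_Q$;
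\item if $|\gamma|<\eta$, then $f_k\circ\gamma\circ\theta\in\K$ for every $\theta\in\A_q$.
\end{itemize}
\end{lem}

This is a consequence of the chain rule, and is checked in Section \ref{chainrule}. We fix $\eta$ and $Q$, discard finitely many $k$, and put $\A=\A_q\cup\A_Q$.

\subsection{Entropy along an unstable curve}
Let $g$ be a $\mathcal C^r$ diffeomorphism of $\M$ and let $\nu$ be an ergodic measure with $h(\nu)>0$. The unstable manifold $W^u(x)$ is the set of points whose backward orbit approaches that of $x$ exponentially fast. We quote the following result.

\begin{classical}[Pesin, Ledrappier--Young]
For $\nu$-a.e.\ $x$, the set $W^u(x)$ is an injectively immersed $\mathcal C^r$ curve, tangent to $\mathcal E_+(x)$ at $x$. Let $d^u$ be the arc-length distance on unstable manifolds, and let
$$V_n(x,\rho)=\{y\in W^u(x):\ d^u(g^ix,g^iy)<\rho\ \text{ for }0\leq i<n\}.$$
There is a measurable partition whose conditional measures $\nu_x$ satisfy, for $\nu$-a.e.\ $x$,
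$$\nu_x(W^u(x))=1\qquad\text{and}\qquad\lim_{\rho\to0}\liminf_n-\frac1n\log\nu_x(V_n(x,\rho))=h(\nu).$$
\end{classical}

For the unstable manifolds see \cite{Pes, Ru79}. The entropy formula is \cite[Proposition 7.2.1 and Corollary 7.2.2]{LY}. It is stated there for $\mathcal C^2$ maps and holds for every $r>1$ by \cite{Bro}; see also \cite{Zan} for hyperbolic measures, the only case we need.

\begin{lem}\label{curve}
For every $\iota>0$ there are an embedding $\sigma\in\K$, a probability measure $\zeta$ on $[0,1]$ and constants $\rho,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item For $\zeta$-a.e.\ $t$, the point $\hat\sigma(t)=(\sigma(t),\mathbb R\sigma'(t))$ is generic for $\hat\nu^+$: its forward empirical measures converge to $\hat\nu^+$.
\item If $n\geq1$ and $J\subset[0,1]$ is an interval such that $g^i\circ\sigma|_J$ has length less than $\rho$ for all $0\leq i<n$, then $\zeta(J)\leq Ce^{-n(h(\nu)-\iota)}$.
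\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a Borel set of full measure of points $x$ which satisfy the above theorem and for which $(x,\mathcal E_+(x))$ is generic for $\hat\nu^+$. Choose $z\in X$ such that $\nu_z$-a.e.\ $y$ lies in $X$ and has $\nu_y=\nu_z$. Cutting $W^u(z)$ into short arcs, we cover it by countably many embeddings belonging to $\K$. By countable additivity, there are one such embedding $\sigma$, constants $\rho,C_0>0$ and a Borel set $E\subset X\cap\sigma([0,1])$ with $\nu_z(E)>0$ such that
$$\nu_z(V_n(y,\rho))\leq C_0e^{-n(h(\nu)-\iota)}\qquad\text{for all }y\in E,\ n\geq1.$$
Let $\zeta$ be the pull-back by $\sigma$ of the normalized restriction of $\nu_z$ to $E$. For $y\in E$ we have $W^u(y)=W^u(z)$, so $\sigma$ is tangent to $\mathcal E_+(y)$ at $y$. This gives (i). In (ii), if $\zeta(J)>0$, then $\sigma(J)$ contains a point $y\in E$, and $\sigma(J)\subset V_n(y,\rho)$. So we may take $C=C_0/\nu_z(E)$.
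\end{proof}

\subsection{A stationary chain of curves}
Consider the compact metrizable space
$$\Omega=\left(\K\times[0,1]\times\PTM\times\A\right)^{\mathbb N}$$
with the shift $S$. Its points are written $\omega=(\gamma_n,t_n,\hat x_n,\theta_n)_{n\geq0}$ with $\hat x_n=(x_n,v_n)$, and we regard the coordinates as random variables. Let $g$ be a $\mathcal C^1$ diffeomorphism with lift $G$. We say that $\omega$ is a \emph{$g$-chain} if for all $n\geq0$:
\begin{enumerate}[(a)]
\item $\gamma_{n+1}=g\circ\gamma_n\circ\theta_n$, \ $t_n=\theta_n(t_{n+1})$ \ and \ $\hat x_{n+1}=G\hat x_n$;
\item $\gamma_n(t_n)=x_n$ \ and \ $\gamma_n'(t_n)\in v_n$ (the vector $\gamma_n'(t_n)$ may be zero);
\item $\theta_n\in\A_q$ whenever $|\gamma_n|<\eta$.
\end{enumerate}
These conditions are closed and are preserved by $S$. Moreover, a limit of $f_k$-chains as $k\to\infty$ is an $f$-chain. We put
$$w_n=(\theta_0,\dots,\theta_{n-1}),\qquad\Theta_n=\theta_0\circ\dots\circ\theta_{n-1},\qquad I_n=\Theta_n([0,1]).$$
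Every $g$-chain satisfies
\begin{equation}\label{iter}
\gamma_n=g^n\circ\gamma_0\circ\Theta_n,\qquad t_0=\Theta_n(t_n)\in I_n,\qquad \Theta_n'=|I_n|\leq q^{-n}.
\end{equation}

We write $H_P(\cdot\,|\,\cdot)$ for conditional Shannon entropy with respect to a probability measure $P$ on $\Omega$. The function $P\mapsto H_P(w_N|\gamma_0)$ is concave and upper semi-continuous. The proof of this standard fact is recalled in the appendix.

\begin{lem}\label{limit}
There is an $S$-invariant measure $P$, carried by the $f$-chains, such that the law of $\hat x_0$ is $\hat\mu$ and
\begin{equation}\label{lower}
H_P(w_N|\gamma_0)\geq Nh_*\qquad\text{for all }N\geq1.
\end{equation}
\end{lem}

\begin{proof}
\textit{First step: chains for $f_k$.} Fix $k$ and take $\sigma,\zeta,\rho,C$ from Lemma \ref{curve} for $f_k$, $\nu_k$ and $\iota=1/k$. To each $t\in[0,1]$ we associate an $f_k$-chain, starting from $(\gamma_0,t_0,\hat x_0)=(\sigma,t,\hat\sigma(t))$. Given $(\gamma_n,t_n,\hat x_n)$, we use the family $\A_q$ if $|\gamma_n|<\eta$ and the family $\A_Q$ otherwise. We let $\theta_n$ be the leftmost map of that family whose image contains $t_n$, and we define $(\gamma_{n+1},t_{n+1},\hat x_{n+1})$ by (a). Then $\gamma_{n+1}\in\K$ by Lemma \ref{cut}, and (b) is preserved by the chain rule. Let $P_k^0$ be the law of this chain when $t$ has law $\zeta$, and let $H_n=H_{P_k^0}(w_n)$.

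Choose $\ell$ with $2^{-\ell}<\rho$. All the parameters $t$ giving the same word $w_{n+\ell}$ lie in the same interval $I_{n+\ell}$. For $0\leq i<n$ the curve
$$f_k^i\circ\sigma\circ\Theta_{n+\ell}=\gamma_i\circ\theta_i\circ\dots\circ\theta_{n+\ell-1}$$
has length at most $2^{-\ell}$. By Lemma \ref{curve} (ii), each value of $w_{n+\ell}$ thus has probability at most $Ce^{-n(h(\nu_k)-1/k)}$. Hence
\begin{equation}\label{words}
\liminf_n H_n/n\geq h(\nu_k)-1/k.
\end{equation}

\textit{Second step: averaging.} Let $P_k=\frac1n\sum_{0\leq i<n}S^i_*P_k^0$, with $n=n_k\geq k$ chosen as follows. By (\ref{words}) and Lemma \ref{curve} (i), we can take $n$ so large that $H_n/n\geq h(\nu_k)-2/k$ and that the law of $\hat x_0$ under $P_k$ is $1/k$-close to $\hat\nu_k^+$, for a fixed distance defining the weak-$*$ topology.

Under $P_k^0$ the curve $\gamma_0=\sigma$ is fixed, so $\gamma_i$ is a function of $w_i$. Therefore, for every $N\geq1$,
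$$H_{S^i_*P_k^0}(w_N|\gamma_0)=H_{P_k^0}(\theta_i,\dots,\theta_{i+N-1}|\gamma_i)\geq H_{P_k^0}(\theta_i,\dots,\theta_{i+N-1}|w_i)=H_{i+N}-H_i.$$
By concavity,
\begin{align*}
H_{P_k}(w_N|\gamma_0)&\geq\frac1n\sum_{0\leq i<n}(H_{i+N}-H_i)=\frac1n\sum_{0\leq j<N}(H_{n+j}-H_j)\\
&\geq N\left(h(\nu_k)-\frac2k-\frac{N\log\sharp\A}{k}\right).
\end{align*}

\textit{Third step: the limit.} Let $P$ be a weak-$*$ limit point of $(P_k)_k$. It is $S$-invariant because $n_k\to\infty$. Each point of its support is a limit of $f_k$-chains along a subsequence, hence is an $f$-chain. The law of $\hat x_0$ is $\lim_k\hat\nu_k^+=\hat\mu$. Finally, (\ref{lower}) follows by upper semi-continuity.
\end{proof}

\subsection{The three types of limit curves}
From now on $P$ is the measure of Lemma \ref{limit}.

\begin{lem}\label{types}
For $P$-a.e.\ $\omega$, one of the following holds:
\begin{enumerate}[(1)]
\item $\gamma_0$ is an embedding;
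\item $t_0$ is the only zero of $\gamma_0'$;
\item $\gamma_0$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B\subset\Omega$ be a Borel set. By Poincar\'e recurrence applied to its complement, almost every $\omega$ such that $S^n\omega\in B$ for all large $n$ belongs to $B$. We use this for the set defined by (1), the set defined by (2), and the sets $\{\|\gamma_0'\|_\infty\leq1/j\}$, $j\geq1$. It is then enough to show that every $f$-chain satisfies one of the following: $\gamma_n$ is an embedding for all large $n$; $t_n$ is the only zero of $\gamma_n'$ for all large $n$; $\|\gamma_n'\|_\infty\to0$. Recall from (\ref{iter}) that the intervals $I_n$ shrink to $t_0$.

If $\gamma_0'(t_0)\neq0$, then $\gamma_0|_{I_n}$ is an embedding for large $n$. So is $\gamma_n$, since $f$ is a diffeomorphism.

If $t_0$ is an isolated zero of $\gamma_0'$, then it is the only zero in $I_n$ for large $n$. So $t_n$ is the only zero of $\gamma_n'$.

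Otherwise $t_0$ is an accumulation point of zeros of $\gamma_0'$. By Rolle's theorem, each coordinate of each of $\gamma_0',\dots,\gamma_0^{(s)}$ has zeros accumulating at $t_0$, and hence vanishes at $t_0$. As $[\gamma_0]\leq1$, we get $\|\gamma_0^{(s)}(t)\|\leq|t-t_0|^a$. Integrating $s-1$ times gives $\|\gamma_0'(t)\|\leq|t-t_0|^{r-1}$. By (\ref{iter}) and the choice of $q$,
$$\|\gamma_n'\|_\infty\leq\|df\|_\infty^n\,|I_n|^r\leq\left(\frac{\|df\|_\infty}{q^r}\right)^n\longrightarrow0.\qedhere$$
\end{proof}

Let $R\subset\Omega$ be the open set where $\gamma_0$ is an embedding, and let $b=P(R)$. If an $f$-chain lies in $R$, so does its shift. Hence $R$ is $S$-invariant up to a null set. When $b>0$, let $\hat\xi$ be the law of $\hat x_0$ conditioned on $R$. This measure is $F$-invariant by (a), and $b\hat\xi\leq\hat\mu$.

\begin{lem}\label{expand}
The measure $\hat\xi$ is expanding.
\end{lem}

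\begin{proof}
For an $f$-chain in $R$, the vector $\gamma_0'(t_0)$ spans $v_0$ and has norm at most $1$. So (\ref{iter}) gives
$$\|d_{x_0}f^n|_{v_0}\|=\frac{\|\gamma_n'(t_n)\|}{|I_n|\,\|\gamma_0'(t_0)\|}\geq q^n\|\gamma_n'(t_n)\|.$$
By Poincar\'e recurrence for the sets $\{\|\gamma_0'(t_0)\|>1/j\}$, we have $\limsup_n\|\gamma_n'(t_n)\|>0$ almost everywhere on $R$. Thus $\chi(\hat x_0)\geq\log q>0$ almost everywhere on $R$.
\end{proof}

\subsection{Bounding the entropy of the limit chain}\label{upper}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\B$ be a finite Borel partition of $\M$. Let $Y_n$ be the atom of $\B$ containing $x_n$ if $\gamma_n$ is an embedding, and an extra symbol $*$ otherwise. By (\ref{lower}) and the chain rule for entropy,
$$Nh_*\leq H_P(w_N|\gamma_0)\leq H_P(Y_0,\dots,Y_{N-1}|\gamma_0)+\sum_{0\leq n<N}H_P(\theta_n|\gamma_0,w_n,Y_n).$$
The set $R$ is invariant and is determined by $\gamma_0$. Outside $R$ all the $Y_n$ equal $*$, and on $R$ they form the $\B$-itinerary of $x_0$ under $f$. So the first term is at most $b\,H_\xi\big(\bigvee_{n<N}f^{-n}\B\big)$. Since $\gamma_n$ is a function of $(\gamma_0,w_n)$, each term of the sum is at most $H_P(\theta_n|\gamma_n,Y_n)$, which equals $H_P(\theta_0|\gamma_0,Y_0)$ by stationarity. Dividing by $N$ and letting $N\to\infty$, we obtain
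$$h_*\leq b\,h(\xi)+H_P(\theta_0|\gamma_0,Y_0).$$
Now let $\B$ run through a refining sequence of partitions whose diameters go to zero. The martingale convergence theorem gives
\begin{equation}\label{residual}
h_*\leq b\,h(\xi)+H_P(\theta_0|\gamma_0,Y),
\end{equation}
where $Y=x_0$ on $R$ and $Y=*$ outside $R$.

It remains to count the possible values of $\theta_0$ given $(\gamma_0,Y)$. The curve $\gamma_0$ tells which case of Lemma \ref{types} occurs. In case (1) we have $t_0=\gamma_0^{-1}(Y)$, and in case (2) the point $t_0$ is the unique zero of $\gamma_0'$. In both cases $t_0$ is determined. It lies in the image of $\theta_0$, which leaves at most two choices in $\A_q$ and two in $\A_Q$. In case (3), which has probability at most $1-b$, condition (c) gives $\theta_0\in\A_q$. Therefore
$$H_P(\theta_0|\gamma_0,Y)\leq\log4+(1-b)\log q.$$
Together with (\ref{residual}) and Lemma \ref{expand}, this proves the proposition.
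\end{proof}

\subsection{Proof of the Main Theorem}\label{final}

\textit{The decomposition.} The measure $\hat\mu$ is $F$-invariant because $F_k\to F$ uniformly. Let $\hat\mu=\int\hat m\,d\tau(\hat m)$ be its ergodic decomposition, and let $\mathcal U$ be the set of expanding ergodic measures $\hat m$ with $h(m)>\alpha$. We put
$$\beta=\tau(\mathcal U),\qquad\beta\hat\mu_1=\int_{\mathcal U}\hat m\,d\tau,\qquad(1-\beta)\hat\mu_0=\int_{\mathcal U^c}\hat m\,d\tau.$$
Let $\hat m\in\mathcal U$. Then $h(m)>0$, so $\lambda^+(m)>0>\lambda^-(m)$. By Birkhoff's theorem, at $\hat m$-a.e.\ $(x,v)$ the quantity $\frac1n\log\|d_xf^n|_v\|$ has the same limit for $n\to-\infty$ as for $n\to+\infty$, and this limit is positive. By Oseledets' theorem, the limit for $n\to-\infty$ is $\lambda^-(m)<0$ unless $v=\mathcal E_+(x)$. Hence $\hat m=\hat m^+$, and so $\hat\mu_1=\hat\mu_1^+$.

\medskip
\textit{Passing to an iterate.} We may assume that $h(\nu_k)$ converges to its upper limit $h_*$. Fix $\epsilon>0$. For $p\in\mathbb N^*$ let $q=\lfloor\|df^p\|_\infty^{1/r}\rfloor+2$. Then $\frac1p\log q\to\lambda^+(f)/r\leq\alpha$, so we can fix $p$ with
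$$\log q\leq p(\alpha+\epsilon)\qquad\text{and}\qquad\log4\leq p\epsilon.$$
The maps $f_k^p$ converge $\mathcal C^r$ weakly to $f^p$. Let $\nu_{k,p}$ be an ergodic component of $\nu_k$ for $f_k^p$. Its entropy for $f_k^p$ is $p\,h(\nu_k)$, and $\hat\nu_k^+=\frac1p\sum_{0\leq j<p}(F_k^j)_*\hat\nu_{k,p}^+$. Along a subsequence, $\hat\nu_{k,p}^+$ converges to a measure $\hat\mu'$, and $\hat\mu=\frac1p\sum_{0\leq j<p}F^j_*\hat\mu'$.

Proposition \ref{core}, applied to $f_k^p$ and $\hat\nu_{k,p}^+$, provides $b\in[0,1]$ and an expanding $F^p$-invariant measure $\hat\xi'$ with $b\hat\xi'\leq\hat\mu'$. The measure $\hat\xi=\frac1p\sum_{0\leq j<p}F^j_*\hat\xi'$ is $F$-invariant and expanding, and $b\hat\xi\leq\hat\mu$. The entropy of $\xi'$ for $f^p$ is $p\,h(\xi)$. Dividing the inequality of Proposition \ref{core} by $p$, we get
\begin{equation}\label{almost}
h_*\leq b\,h(\xi)+(1-b)\alpha+2\epsilon.
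\end{equation}

\medskip
\textit{Comparison with $\hat\mu_1$.} The density of $b\hat\xi$ with respect to $\hat\mu$ is invariant and at most $1$. So $b\hat\xi=\int u(\hat m)\,\hat m\,d\tau$ for some function $0\leq u\leq1$. As $\hat\xi$ is expanding, $u$ vanishes at almost every non-expanding component. Entropy is the integral of the entropies of the ergodic components, whence
$$b\,h(\xi)+(1-b)\alpha=\int\big(u(\hat m)h(m)+(1-u(\hat m))\alpha\big)\,d\tau(\hat m).$$
The integrand is at most $h(m)$ on $\mathcal U$, and at most $\alpha$ almost everywhere outside $\mathcal U$. Thus (\ref{almost}) yields
$$h_*\leq\beta h(\mu_1)+(1-\beta)\alpha+2\epsilon.$$
Neither $\beta$ nor $\mu_1$ depends on $\epsilon$, and (\ref{main}) follows. \qed

\section{Proof of the Subdivision Lemma}\label{chainrule}

We extend $f_k$ to a map $g_k:\mathbb R^D\to\mathbb R^D$ by composing it with the nearest-point projection onto $\M$ and multiplying by a fixed smooth cut-off function equal to $1$ near $\M$. The derivatives $d^jg_k$, $1\leq j\leq s$, are bounded and $a$-H\"older, uniformly in $k$. At $x\in\M$ the differential of the projection is the orthogonal projection onto $T_x\M$, so $\|d_xg_k\|=\|d_xf_k\|$.

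We claim that there is $C>0$ such that, for all $k$ and all $\gamma\in\K$,
\begin{equation}\label{compose}
|f_k\circ\gamma|\leq C|\gamma|\qquad\text{and}\qquad[f_k\circ\gamma]\leq\|df_k\|_\infty+C|\gamma|.
\end{equation}
Indeed, for $1\leq i\leq s$ the derivative $(g_k\circ\gamma)^{(i)}$ is the sum of $d_\gamma g_k(\gamma^{(i)})$ and of a bounded number of terms
$$d^j_\gamma g_k\big(\gamma^{(i_1)},\dots,\gamma^{(i_j)}\big),\qquad 2\leq j\leq i,\quad 1\leq i_1,\dots,i_j<i.$$
Since $|\gamma|\leq1$, this gives the first inequality.

For the second, take $i=s$ and estimate the increment of each term by varying one factor at a time. The maps $t\mapsto d^j_{\gamma(t)}g_k$ have bounded $a$-H\"older constants, because $\gamma$ is $1$-Lipschitz. For $1\leq l<s$, the $a$-H\"older constant of $\gamma^{(l)}$ is at most $|\gamma|$. So every contribution is bounded by a constant times $|\gamma|$, except the one coming from the increment of $\gamma^{(s)}$ in $d_\gamma g_k(\gamma^{(s)})$. That one is at most $\|df_k\|_\infty[\gamma]\leq\|df_k\|_\infty$. This proves (\ref{compose}).

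For $\theta\in\A_L$ we deduce
$$|f_k\circ\gamma\circ\theta|\leq\frac{C|\gamma|}{L},\qquad[f_k\circ\gamma\circ\theta]\leq\frac{\|df_k\|_\infty+C|\gamma|}{L^r}.$$
Both quantities are at most $1$ for $L=Q$, where $Q>q$ is any integer with $Q\geq C+\sup_k\|df_k\|_\infty$. Next choose $\eta>0$ with $C\eta\leq1$ and $\|df\|_\infty+C\eta<q^r$. Since $\|df_k\|_\infty\to\|df\|_\infty$, both quantities are also at most $1$ when $L=q$, $|\gamma|<\eta$ and $k$ is large. \qed

\appendix
\section*{Appendix}

We recall why $P\mapsto H_P(w_N|\gamma_0)$ is concave and upper semi-continuous on the probability measures of $\Omega$. For a finite Borel partition $\mathcal D$ of $\K$, let
$$\Phi_{\mathcal D}(P)=-\sum_{w\in\A^N}\sum_{B\in\mathcal D}P(w_N=w,\ \gamma_0\in B)\log\frac{P(w_N=w,\ \gamma_0\in B)}{P(\gamma_0\in B)}$$
be the entropy of $w_N$ given the atom of $\mathcal D$ containing $\gamma_0$. Then $H_P(w_N|\gamma_0)=\inf_{\mathcal D}\Phi_{\mathcal D}(P)$. By martingale convergence, this infimum is the limit along any refining sequence of partitions whose diameters go to zero.

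Each $\Phi_{\mathcal D}$ is concave, because $(y,z)\mapsto-y\log(y/z)$ is concave on $\{0\leq y\leq z\}$. So the infimum is concave.

Let now $P_k\to P$. Choose the refining sequence so that the law of $\gamma_0$ under $P$ gives no mass to the boundaries of the atoms. As $w_N$ and $\gamma_0$ are continuous on $\Omega$, each partition $\mathcal D$ of this sequence satisfies
$$\limsup_kH_{P_k}(w_N|\gamma_0)\leq\lim_k\Phi_{\mathcal D}(P_k)=\Phi_{\mathcal D}(P).$$
Taking the limit along the sequence gives the upper semi-continuity.

\end{document}
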